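\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\numberwithin{equation}{section}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\DD{\mathbb D}
\newcommand\h{\mathfrak h}
\newcommand\g{\mathfrak g}
\newcommand\cR{\mathcal R}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\q{\mathsf q}
\newcommand\p{\partial}
\newcommand\av{\alpha^\vee}
\newcommand\eps{\varepsilon}
\newcommand\im{\operatorname{Im}}

\begin{document}

\title[Uniqueness of Seiberg--Witten geometry]{Uniqueness of Seiberg--Witten geometry:\\ from the one-loop term to the prepotential}
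\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Seiberg--Witten geometry is the special K\"ahler structure on the base of an algebraic integrable system, depending on a coupling constant $Q$. For the group $SU(2)$ it is known that the solution of Seiberg and Witten is forced by their consistency conditions. We prove such a result in arbitrary rank. We assume nothing about the number or the type of the singularities, and we do not assume that there is a spectral curve.

We show first that a geometry with a totally degenerate weak coupling limit determines a reductive group $G$. Its base is $\h/W$, and its period matrix begins with a one-loop term built from the roots of $G$ and an arrangement of ``matter'' hyperplanes. We then show that a homogeneous, asymptotically free geometry with semisimple $G$ is determined by this term and by its masses. A scale invariant geometry with simple $G$ is determined by the one-loop term alone, up to a change of the coupling.

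For simple $G$ the normalized degree of $Q$ is at most $2h^\vee$. Equality characterizes the periodic Toda lattice of the Langlands dual affine Lie algebra. Thus the consistency conditions alone determine the leading asymptotic of the instanton partition function.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Seiberg--Witten geometries}
Seiberg and Witten \cite{SW} describe a four-dimensional $\mathcal N=2$ gauge theory by a structure of the following kind. Let $B=\CC^r$, with coordinates $u_i$ and Euler field $E=\sum d_iu_i\,\p/\p u_i$, where $d_i>0$. Let $\DD$ be a small disc with coordinate $Q$. All differential forms are taken along $B$.

\begin{Def}\label{D:geom}
A \emph{weakly coupled Seiberg--Witten geometry} (a \emph{geometry}, for short) consists of an analytic hypersurface $\Delta\subset B\times\DD$ not containing $B\times 0$, a local system $\Gamma$ of unimodular symplectic lattices of rank $2r$ on $\{Q\ne0\}\setminus\Delta$, and a homomorphism $\gamma\mapsto\omega_\gamma$ from $\Gamma$ to closed holomorphic one-forms. We put $\Delta_0=\Delta\cap\{Q=0\}$ and require the following.
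\begin{enumerate}
\item[(A1)] For a symplectic basis $e_i,m_i$, the forms $\omega_{e_i}$ are a basis of $T^*B$, and $\omega_{m_i}=\sum\tau_{ij}\omega_{e_j}$ with $\tau$ symmetric and $\im\tau>0$.
\item[(A2)] For each $Q\ne0$, the lengths of the $du_i$ in the metric $\sum\im\tau_{ij}\,\omega_{e_i}\overline\omega_{e_j}$ are locally bounded on $B$.
\item[(A3)] Near each point of $(B\setminus\Delta_0)\times0$ there is a symplectic basis for which the $\omega_{e_i}$ and $\tau-N\log Q/2\pi i$ are holomorphic at $Q=0$. Here $N$ is a positive definite integer matrix, and the limits $\omega^0_{e_i}$ are a basis of $T^*B$.
\item[(A4)] One has $L_E\omega^0_{e_i}=\omega^0_{e_i}$, and the metric $\sum N_{ij}\omega^0_{e_i}\overline\omega^0_{e_j}$ has locally finite volume on $B$.
\end{enumerate}
The geometry is \emph{homogeneous of degree $\beta$} if $L_{E+\beta Q\p_Q}\,\omega_\gamma=\omega_\gamma$ for all $\gamma$.
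\end{Def}

Condition (A1) describes a Lagrangian fibration by principally polarized abelian varieties (cf.\ \cite{DW,Fr}). The length of $du_i$ is the length of its Hamiltonian vector field. So (A2) says that these fields stay bounded at the singular fibers, as they do for a projective fibration with smooth symplectic total space. Conditions (A3) and (A4) say that the fibers degenerate to algebraic tori as $Q\to0$, and that the classical limit is a cone. The cases $\beta>0$ and $\beta=0$ correspond to asymptotically free and to superconformal theories.

An \emph{isomorphism} of geometries is an automorphism of $B\times\DD$ over $\DD$ (after shrinking $\DD$) which identifies the pairs $(\Gamma,\omega)$ outside a hypersurface.

\subsection{The gauge group}
No group appears in Definition \ref{D:geom}. To recover one, let $X\subset\Gamma$ be the span of the $e_i$ in (A3). This is the lattice of invariants of the monodromy around $Q=0$. Put $Y=\Gamma/X=X^*$ and $\h=Y\otimes\CC$. We view $N$ and $\tau$ as bilinear forms on $Y$. The functions
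$$q(\lambda,\mu)=e^{2\pi i\tau(\lambda,\mu)},\qquad\lambda,\mu\in Y,$$
do not depend on the choice of the $m_i$. The monodromy group $W\subset GL(Y)$ over $B\setminus\Delta_0$ preserves $N$, so it is finite. The formula $e(a^0)=\omega^0_e(E)$, $e\in X$, defines a multivalued map $a^0$ from $B\setminus\Delta_0$ to $\h$, and $d\,e(a^0)=\omega_e^0$.

For each reflection $s\in W$ let $\pm\av\in Y$ be the primitive vectors reversed by $s$, and define $\alpha\in X$ by $s(\lambda)=\lambda-\alpha(\lambda)\av$. This gives a root datum. We denote the set of roots by $\Phi$ and the corresponding reductive group by $G$. The hyperplanes $\alpha=0$ are called \emph{mirrors}. We call $G$ simple if its Lie algebra is simple.

\begin{Thm}\label{T:struct}
For every geometry the following holds.
\begin{enumerate}
\item The group $W$ is the Weyl group of $G$, and $a^0$ identifies $B$ with $\h/W$.
\item There is a $W$-equivariant function $a=a^0+O(Q)$ with $d\,e(a)=\omega_e$. It is unique if $G$ is semisimple. In these coordinates
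$$\tau=\frac{\log Q}{2\pi i}N+\tau_0(a)+\sum_{d\ge1}\tau_d(a)Q^d ,$$
where the $\tau_d$ with $d\geq1$ and $q_0=e^{2\pi i\tau_0}$ are meromorphic on $\h$. The divisor of $q_0(\lambda,\mu)$ is
$$-\sum_{\alpha\in\Phi}\alpha(\lambda)\alpha(\mu)\,[\alpha=0]+\sum_Hk_H\,w_H(\lambda)w_H(\mu)\,[H].$$
Here $H$ runs over a locally finite set of hyperplanes $w_H=\mathrm{const}$, with $w_H\in X$ primitive, and the $k_H$ are positive integers.
\item If the geometry is homogeneous of degree $\beta$, then for some constants $c(\lambda,\mu)$
\begin{gather*}
q_0(\lambda,\mu)=c(\lambda,\mu)\prod_{\alpha\in\Phi}\alpha(a)^{-\alpha(\lambda)\alpha(\mu)}\prod_Hw_H(a)^{k_Hw_H(\lambda)w_H(\mu)},\\
\beta N=\sum_{\alpha\in\Phi}\alpha\otimes\alpha-\sum_Hk_H\,w_H\otimes w_H .
\end{gather*}
\end{enumerate}
\end{Thm}

These are the one-loop formula and the beta function of a gauge theory. We call $Q^Nq_0$ the \emph{one-loop term} and the hyperplanes $H$ the \emph{matter}.

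\subsection{Uniqueness}
A matter hyperplane which is not a mirror may split, for $Q\neq0$, into $k_H$ parallel hyperplanes. Their positions are the \emph{masses}. For matter on a mirror the masses are again finitely many series in $Q$. We also count as a mass one sign for each factor $Sp(2n)$ of $G$ whose long root mirrors carry no matter. The precise statement is Definition \ref{D:mass}. Our main result is the following.

\begin{Thm}\label{T:main}
Consider two geometries with the same semisimple group $G$ and the same one-loop term.
\begin{enumerate}
\item If they have the same masses, then the first non-zero difference $\tau'_d-\tau_d$, $d\geq1$, if there is one, is holomorphic on all of $\h$.
\item If they have the same masses and are homogeneous of degree $\beta>0$, they are isomorphic.
\item If they are homogeneous of degree $0$ and $G$ is simple, they are isomorphic after a change of the coordinate $Q$.
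\end{enumerate}
\end{Thm}

By Liouville's theorem, (1) gives $\tau=\tau'$ whenever the masses agree and the corrections $\tau_d,\tau_d'$ decay at infinity along general lines through the origin. This covers asymptotically free theories with fixed non-zero masses.

Now let $G$ be simple, with dual Coxeter number $h^\vee$. Let $(\cdot,\cdot)$ be the invariant form on $\h$ for which $(\av,\av)=2$ when $\alpha$ is long. Let $\check\g_{\rm aff}$ be the affine Lie algebra whose root system is dual to that of $\g_{\rm aff}$.

\begin{Thm}\label{T:toda}
\begin{enumerate}
\item For simply connected $G$, the periodic Toda lattice of $\check\g_{\rm aff}$ defines a homogeneous geometry with group $G$, $N=(\cdot,\cdot)$ and $\beta=2h^\vee$.
\item Every homogeneous geometry with simple group $G$ and $N=l\,(\cdot,\cdot)$ satisfies $l\beta\le2h^\vee$. Equality holds if and only if there is no matter. In that case $l$ is an integer, and the geometry has the same $\tau_d$, $d\ge1$, as the pull-back of the Toda geometry under some map $Q\mapsto cQ^l$. If $G$ is simply connected, it is isomorphic to this pull-back.
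\end{enumerate}
\end{Thm}

Let $\mathcal Z_G(a,\eps_1,\eps_2,Q)$ be the instanton partition function of \cite{Ne,BE}.

\begin{Cor}\label{C:inst}
Take any homogeneous geometry with simple group $G$, $N=(\cdot,\cdot)$ and $\beta=2h^\vee$. Let $F_d$ be the homogeneous function with Hessian $\tau_d$. Then, up to a constant factor and a rescaling of $Q$,
$$\sum_{d\ge1}F_dQ^d=\big(\eps_1\eps_2\ln\mathcal Z_G\big)\big|_{\eps_1=\eps_2=0}.$$
\end{Cor}

The higher rank solutions were proposed in \cite{KLTY,AF} for $SU(n)$. They were related to Toda lattices in \cite{GKMMM} and, for all $G$, in \cite{MW}. Their agreement with instanton counting was proved in \cite{NO,NY} for $SU(n)$ and by Braverman and Etingof \cite{BE} for all $G$. These works do not address whether other geometries satisfy the same conditions.

For $SU(2)$, uniqueness was established in \cite{FMOSS,BMT}, and with some massless matter in \cite{MOS}. Douglas \cite{Do} has recently formalized the pure $SU(2)$ case; in higher rank, rigidity enters his work as an axiom. Cecotti \cite[\S5.2]{Ce} discusses the expectation that deformable scale invariant geometries have gauge theory limits, and sketches a proof in rank two. We know of no earlier structure or uniqueness theorem of the above kind in arbitrary rank.

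We do not treat limits in which only part of the fiber degenerates. Nor do we decide which matter arrangements occur; in particular, we do not claim that they all come from representations of $G$.

\subsection{Plan of the proof}
The coefficients $\tau_d$ are meromorphic, so it suffices to control their poles at general points of $\Delta_0$. As $Q\to0$, an unknown cluster of singular fibers collapses onto such a point, and its monodromy could be any subgroup of $Sp(2r,\ZZ)$. Physically one expects all but one of the directions to decouple there.

The main step, Proposition \ref{P:dec}, proves this: \emph{a class which is invariant around the whole cluster is invariant around each of its fibers.} We measure the failure of this statement by a Dirichlet energy. Shrinking the disc increases this energy at most logarithmically, while enlarging it decreases the energy by a power. Hence the energy is zero.

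This reduces the problem to families of elliptic curves, which are treated in Section \ref{S:one}. The reduction occupies Section \ref{S:high}. In Section \ref{S:toda} we check the axioms for the Toda lattice, and in Section \ref{S:proof} we assemble the proofs.

\section{Elliptic curves and the prepotential: the one-dimensional case}\label{S:one}

\subsection{Families of cubics}
Let $U$ be a polydisc with coordinates $z$ and $b=(b_1,\dots,b_{r-1})$, centered at $(0,b^0)$. The $b_j$ are parameters. Put $\cR=\mathcal O(U)[[Q]]$. A series in $Q$ is \emph{odd} if its coefficients lie in $z^{1/2}\mathcal O(U)[z^{-1}]$. Consider a cubic
\begin{equation}\label{E:cubic}
y^2=x^3+zx^2+c_1x+c_0,\qquad c_0,c_1\in Q\cR,
\end{equation}
with discriminant $\cD\ne0$. Degenerations of this form are familiar from Sen's work \cite{Sen}. Expanding in $Q$ and integrating around $x=0$, we get odd series
$$\varpi=\frac1{2\pi i}\oint\frac{dx}y,\qquad\eta=\frac1{2\pi i}\oint\frac{x\,dx}y .$$
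Let $t=z^{1/2}+O(Q)$ be the odd solution of $\p_zt=\varpi/2$. The Tate parameter $\q$ of the cubic is determined by
\begin{equation}\label{E:tate}
\q\prod_{j\ge1}(1-\q^j)^{24}=2^{-8}\,\cD\,\varpi^{12}.
\end{equation}
We want to study $\q$ as a function of $(t,b,Q)$.

\begin{Lem}\label{L:nf}
There are unique $v\in z+Q\cR$ and $g\in Q\cR$ such that, with $f=1/\p_zv$, the substitution $x\mapsto f^2x+g$, $y\mapsto f^3y$ brings \eqref{E:cubic} to the \emph{normal form}
$$y^2=x^3+vx^2+2\kappa x+\rho,\qquad\kappa,\rho\in Q\cR,\quad\p_v\kappa=0 .$$
Computed in the coordinate $v$, the normal form has the same $t$ and $\q$.
\end{Lem}

\begin{proof}
The conditions are $(\p_zv)^4(c_1+2zg+3g^2)=2\kappa$ and $(\p_zv)^2(z+3g)=v$. At order $Q^j$ the first prescribes $zg_j-\kappa_j$ in terms of lower orders, which determines $g_j$ and $\kappa_j$. The second then prescribes $(2z\p_z-1)v_j$, and this operator is invertible on $\mathcal O(U)$. The substitution takes $dz\wedge dx/y$ to $dv\wedge dx/y$, so it preserves $t$.
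\end{proof}

Put $R=\kappa^2-v\rho$. For the normal form one computes
\begin{equation}\label{E:exp}
\begin{gathered}
\cD=4v^2R+4\kappa^3-36\kappa R-27\rho^2,\\
\varpi=v^{-1/2}\Big(1+\frac{3\kappa}{2v^2}+\cdots\Big),\qquad\eta=v^{1/2}\Big(-\frac\kappa{v^2}+\cdots\Big).
\end{gathered}
\end{equation}
The dots are power series in $\kappa/v^2$ and $\rho/v^3$, each of whose terms is divisible by $\kappa^2$ or by $\rho$. Write $R=Q^n(R_0+O(Q))$ with $R_0\ne0$. Since $\kappa^2=R|_{v=0}$, both $\kappa^2$ and $\rho$ are $O(Q^n)$. Therefore
\begin{equation}\label{E:lead}
\q=Q^n\Big(\frac{R_0(t^2,b)}{64\,t^8}+O(Q)\Big).
\end{equation}
From now on we assume that $R_0=v^kS$, where $k\geq0$ and $S$ is a unit. If $k=0$, then $n$ is even and
$$\kappa=Q^{n/2}(\kappa_0+O(Q)),\qquad\kappa_0^2=R_0(0,b).$$

\subsection{Dependence on the parameters}
Let $\sigma_j$ be the odd primitive, with respect to $t$, of the derivative $\p\log\q/\p b_j$ taken at fixed $t$. We call the family \emph{admissible} if for all $j$
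\begin{equation}\label{E:adm}
\psi_j:=\tfrac14\sigma_j\varpi\in\cR,\qquad
\phi_j:=\varpi^{-1}\frac{\p t}{\p b_j}\Big|_z-\tfrac14\sigma_j\eta\in\cR .
\end{equation}
Mark by a tilde the quantities attached to the normal form. Then $\varpi=\tilde\varpi/f$ and $\eta=f\tilde\eta+g\varpi$. It follows that $\psi_j=\tilde\psi_j/f$ and $\phi_j=f\tilde\phi_j+\frac12f\,\p_{b_j}v-g\psi_j$. So the normal form of an admissible family is admissible.

\begin{Prop}\label{P:comp}
Let $(\kappa,\rho)\ne(\kappa',\rho')$ be admissible normal forms with the same $n$ and $R_0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $k=0$ and $\kappa_0=\kappa_0'$;
\item[(b)] $k>0$, and at $b=b^0$ one has $\kappa=\kappa'$ and $\rho\equiv\rho'\bmod v^{k-1}$;
\item[(c)] $k>0$, and in both families $\kappa,\rho$ are homogeneous of degrees $4,6$, where $v,b_j,Q$ have degrees $2,1,0$.
\end{enumerate}
Then $\log(\q'/\q)$, as a function of $(t,b,Q)$, is non-zero, and its first non-zero coefficient is holomorphic at $t=0$.
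\end{Prop}

\begin{proof}
Choose $e\ge1$ so that
$$\kappa'-\kappa=Q^e(\kappa_1+O(Q)),\qquad R'-R=Q^{n+e}(R_1+O(Q)),$$
with $\kappa_1$ and $R_1$ not both zero. Then $\kappa'^2-\kappa^2$, $\rho'-\rho$ and $\cD'-\cD$ are $O(Q^{n+e})$.

We claim that $\kappa_1=0$. In case (a) this holds because $\kappa'+\kappa$ has order exactly $n/2$. In the other cases we compare the two families at fixed $v$. By \eqref{E:exp}, modulo $Q^{e+1}$,
$$t'-t=-\tfrac12Q^e\kappa_1v^{-3/2},\qquad\eta'-\eta=-Q^e\kappa_1v^{-3/2}.$$
Also $\varpi'-\varpi$ and $\sigma_j'-\sigma_j$ are $O(Q^e)$. At $Q=0$ we have $\p_{b_j}t=\eta=0$ and $\sigma_j=v^{1/2}(\p_{b_j}\log S(0,b)+O(v))$. Hence the coefficient of $Q^e$ in $\phi'_j-\phi_j$ has polar part
$$v^{-1}\big(-\tfrac12\p_{b_j}\kappa_1+\tfrac14\kappa_1\,\p_{b_j}\log S(0,b)\big).$$
This must vanish, so $\kappa_1=c\,S(0,b)^{1/2}$ with $c$ constant. In case (b) we get $c=0$ by evaluating at $b^0$. In case (c) the two sides have degrees $4$ and $4-k$, so again $c=0$.

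Thus $R_1\ne0$, while $\varpi'-\varpi$ and $t'-t$ are $O(Q^{e+1})$. Formulas \eqref{E:tate} and \eqref{E:exp} now give
$$\log(\q'/\q)=Q^eR_1/R_0+O(Q^{e+1}),$$
both at fixed $v$ and at fixed $t$. In case (a) we are done. Otherwise write $R_1/R_0=\sum_i\ell_i(b)v^i$. The coefficient of $Q^e$ in $4(\psi_j'-\psi_j)$ is $\sum_i(2i+1)^{-1}\p_{b_j}\ell_i\,v^i$. So $\ell_i$ is constant for $i<0$. In case (b) this constant vanishes at $b^0$. In case (c) it has degree $-2i\ne0$, so it vanishes as well.
\end{proof}

\section{Geometries of higher rank and decoupling}\label{S:high}

\subsection{The setup}
Fix a geometry and a smooth point of the reduced hypersurface $\Delta_0$. Choose local coordinates $(z,b)$ on $B$, possibly depending on $Q$, in which $\Delta_0=\{z=0\}$. Rescale $z$ so that the chart contains a neighborhood of $|z|\le1$.

For fixed $b$ and small $Q\ne0$ consider the disc $D=D_{b,Q}=\{|z|\le1\}$. It meets $\Delta$ in a finite set $\Sigma$, which shrinks to $0$ as $Q\to0$. Let $M$ be the monodromy of $\Gamma$ along $\p D$, and let $s\in W$ be its action on $X$ and $Y$. The constants $C$ below do not depend on $b$ or $Q$. We shall often use the following remark.

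\smallskip
$(*)$ \emph{Let $f(z,b,Q)$ be holomorphic near $|z|=1$, including at $Q=0$. If $f$ extends holomorphically to $D_{b,Q}$ for an open set of $(b,Q)$, then it is holomorphic on the whole polydisc.}
\smallskip

\noindent Indeed, its negative Laurent coefficients in $z$ vanish identically.

For $\lambda\in\h$ let $\p_\lambda$ be the vector field with $\omega_e(\p_\lambda)=e(\lambda)$ for all $e\in X$. If $\gamma,\gamma'\in\Gamma$ lift $\lambda,\mu\in Y$, then
\begin{equation}\label{E:riem}
q(\lambda,\mu)=e^{2\pi i\,\omega_\gamma(\p_\mu)},\qquad
\omega_\gamma(\p_\mu)-\omega_{\gamma'}(\p_\lambda)=\langle\gamma,\gamma'\rangle .
\end{equation}
Since the $\omega_\gamma$ are closed, $\p_\xi\tau(\lambda,\mu)$ is symmetric in $\xi,\lambda,\mu$.

Put $L=\frac1{2\pi}\log(1/|Q|)$. Let $h$ be $L$ times the Gram matrix of the $du_i$, viewed as a function on $D\setminus\Sigma$. By (A3), away from $z=0$ it converges smoothly to the Gram matrix $h_0$ of the $du_i$ in the metric of (A4).

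\begin{Lem}\label{L:class}
\begin{enumerate}
\item For small $Q$ one has $h\le C$ on $D\setminus\Sigma$.
\item Either $s=1$ and $a^0$ is a local coordinate system, or $s$ is the reflection in a root $\alpha$. In the second case $\alpha(a^0)^2$ and the $e(a^0)$, for $e$ in a basis of $X^s$, are local coordinates.
\item For small $Q$ one has $\int_D\|h^{-1}\|^{3/2}\le C$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If a holomorphic one-form has components $\xi$ in the basis $\omega_{e_i}$, its squared length is
$$\xi^*(\im\tau)^{-1}\xi=\sup_\zeta\big(2\operatorname{Re}\zeta^*\xi-\zeta^*(\im\tau)\zeta\big).$$
This is plurisubharmonic. By (A2) it extends subharmonically across $\Sigma$, and the maximum principle applies.

(2) By (1), $h_0$ is bounded. Take an eigenbasis $x_j$ of $s$ in $X\otimes\CC$, and numbers $0\le\nu_j<1$ such that $z^{\nu_j}\omega^0_{x_j}$ is single-valued. Then $du_i=\sum_jA_{ij}z^{\nu_j}\omega^0_{x_j}$ with $A$ holomorphic, and $\det A$ is $z^m$ times a unit. Put $\nu=m+\sum\nu_j$. Then $\log\det h_0-2\nu\log|z|$ is pluriharmonic, so finiteness of the volume gives $\nu<1$.

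A pair of non-real conjugate eigenvalues would contribute $1$ to $\nu$, and each eigenvalue $-1$ contributes $1/2$. Hence $m=0$, $\nu\le1/2$, and $s$ is trivial or a reflection. Moreover the forms $z^{\nu_j}\omega^0_{x_j}$ are a holomorphic coframe. This settles the case $s=1$. In the other case $\alpha(a^0)$ changes sign under $M$, and $z^{1/2}d\alpha(a^0)$ belongs to the coframe. So $\alpha(a^0)$ is $z^{1/2}$ times a unit, and the claim follows.

(3) This is the estimate of \cite{BM}. The function $\log\det h$ is subharmonic on $D$, because $-\log\det$ is convex on positive matrices and $h\leq C$. Let $\mu$ be its Laplacian divided by $4\pi$. The total mass $|\mu|$ is a boundary integral and tends to $\nu$, so we may assume $|\mu|\le3/5$. The Riesz formula gives
$$\log\det h(z)\ge-C+2\int\log\frac{|z-\zeta|}2\,d\mu(\zeta).$$
If $\mu\neq0$, Jensen's inequality yields $(\det h)^{-3/2}\le C\int|z-\zeta|^{-9/5}d\mu/|\mu|$. In all cases $\int_D(\det h)^{-3/2}\le C$. Finally $\|h^{-1}\|\le C/\det h$ by (1).
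\end{proof}

\begin{Prop}[Decoupling]\label{P:dec}
Let $Q\neq0$ be small, and let $\gamma\in\Gamma\otimes\RR$ be fixed by $M$. Then $\gamma$ extends to a flat section over $D\setminus\Sigma$, and $\omega_\gamma$ extends to a holomorphic section of $T^*B|_D$.
\end{Prop}

\begin{proof}
Over $D\setminus\Sigma$, the map $\omega$ identifies the flat bundle $\Gamma\otimes\RR$ with $T^*B=\CC^r$. So a smooth function $f:D\setminus\Sigma\to\CC^r$ has a covariant derivative $\nabla f$. Flat sections are holomorphic, so the antilinear part of $\nabla f$ is $\overline\p f$.

Let $\mathcal A$ be the set of those $f$ which vanish near $\Sigma$ and equal $\omega_\gamma$ near $\p D$. For $f\in\mathcal A$ we have
\begin{equation}\label{E:energy}
\cE(f):=\int_D|\nabla f|_h^2=2\int_D|\overline\p f|_h^2 .
\end{equation}
This is the energy identity familiar from the theory of holomorphic curves. The imaginary part of $h$ is a constant multiple of the flat symplectic form. Hence the energies of the linear and antilinear parts of $\nabla f$ differ by a multiple of $\int d\langle f,\nabla f\rangle$, which is zero.

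We claim that $\inf_{\mathcal A}\cE=0$. Fix $0<\eps<1/4$, to be chosen below; the constants $C$ will not depend on it. Take $Q$ so small that $\Sigma\subset\{|z|<\eps/2\}$, and that parallel transport along radii of the annulus $\eps/2\le|z|\le1$ changes lengths by a factor of at most $2$. The latter is possible because $\tau$ varies by a bounded amount along these radii, while $\im\tau=LN+O(1)$. Let $f\in\mathcal A$.

\emph{Step 1.} On the annulus put $g=f-\omega_\gamma$. Then $\nabla g=\nabla f$, and $g=0$ on $\p D$. Integration along radii and the Cauchy--Schwarz inequality give
$$|g(\varrho e^{i\theta})|_h^2\le4\log(1/\varrho)\int_\varrho^1|\nabla f(\varrho'e^{i\theta})|_h^2\,\varrho'\,d\varrho' .$$
Let $\chi$ equal $1$ near $|z|\le\eps/2$ and $0$ for $|z|\ge\eps$, with $|d\chi|\le C/\eps$. Define $f_1\in\mathcal A$ to be $\omega_\gamma+\chi g$ on the annulus and $f$ inside it. Then $f_1=\omega_\gamma$ for $|z|\ge\eps$, and
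$$\cE(f_1)\le C\log(1/\eps)\,\cE(f).$$

\emph{Step 2.} The form $\overline\p f_1$ is supported in $|z|\le\eps$. Let $K$ be its Cauchy transform. Then $\xi=f_1-K$ is holomorphic on $D$, and $K$ is holomorphic for $|z|>\eps$. For $|z|\ge1/2$, Lemma \ref{L:class}(3) and H\"older's inequality give
\begin{equation}\label{E:K}
|K|^2\le C\Big(\int|\overline\p f_1|\Big)^2\le C\,\cE(f_1)\int_{|z|\le\eps}\|h^{-1}\|\le C\eps^{2/3}\cE(f_1).
\end{equation}
Let $\chi_1$ be a fixed cut-off function, equal to $0$ for $|z|\le1/2$ and to $1$ near $\p D$. Let $\chi_2$ vanish near $\Sigma$ and equal $1$ for $|z|\geq1/2$. Points have zero capacity, so $\int|d\chi_2|^2$ can be made as small as we like. The function $f_2=\chi_2\xi+\chi_1K$ lies in $\mathcal A$, and $\overline\p f_2=\xi\,\overline\p\chi_2+K\,\overline\p\chi_1$. Using \eqref{E:energy} and $h\le C$, we obtain
$$\inf_{\mathcal A}\cE\le C\eps^{2/3}\log(1/\eps)\,\cE(f).$$
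Choose $\eps$ so that the coefficient is less than $1$. Since $f$ was arbitrary, the claim follows.

Along a minimizing sequence, $K\to0$ on $|z|\ge1/2$ by \eqref{E:K}. There $\omega_\gamma=\xi+K$ is thus a uniform limit of functions holomorphic on $D$, so it extends holomorphically to $D$. The covariant derivative of the extension is real analytic on the connected set $D\setminus\Sigma$ and vanishes near $\p D$. Hence it vanishes everywhere.
\end{proof}

We now apply this in the two cases of Lemma \ref{L:class}(2).

\begin{Prop}\label{P:matter}
If $s=1$, the primitives $a$ of the forms $\omega_e$ are holomorphic coordinates near our point, and
$$2\pi i\,\tau=N\log Q+(w\otimes w)\log P(w(a),Q)+(\text{holomorphic}).$$
Here $w\in X$ is primitive, and $P$ is a monic polynomial (possibly $1$) whose coefficients are holomorphic in $Q$.
\end{Prop}

\begin{proof}
By Proposition \ref{P:dec} and $(*)$ the forms $\omega_e$ are holomorphic, and the monodromy of $D\setminus\Sigma$ fixes $X$. So it changes $\tau$ by integer matrices. Thus $q(\lambda,\lambda)$ is single-valued on $D\setminus\Sigma$, and it is bounded by $1$. By $(*)$ the function $Q^{-N(\lambda,\lambda)}q(\lambda,\lambda)$ is holomorphic.

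Fix $Q$, possibly zero, and a component $\{f=0\}$ of the zero set of one of these functions. Their orders along it define a quadratic form $m\geq0$ on $Y$ with integer values. The tensor $2\pi i\,\p\tau$ has polar part $m\otimes df/f$. Since it is symmetric, $m$ has rank one and $df$ is proportional to the corresponding linear form. So $m$ is a positive integer multiple of $w\otimes w$ for a primitive $w\in X$, and the component is a level set of $w(a)$.

At $Q=0$ the only possible component is $z=0$. If it is absent, take $P=1$. If it is present, the functions with $w(\lambda)=0$ have no zeros for small $Q$, so all components have the same $w$. We take for $P$ the Weierstrass polynomial of a function with $w(\lambda)=1$.
\end{proof}

\subsection{Mirrors}
Let now $s$ be the reflection in $\alpha$. By Proposition \ref{P:dec} and $(*)$, the forms $\omega_e$ with $e\in X^s$ are holomorphic. We change coordinates, taking $z=\alpha(a^0)^2/4$ and taking for the $b_j$ primitives of a basis of these forms. We keep the notation $D,\Sigma,M$ for small discs in the new coordinates. Near $\p D$ let $t$ be the primitive of $\omega_\alpha/2$ which changes sign under $M$. In the coordinates $(t,b)$ we have $\p_t=\p_{\av}$.

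If $\theta$ is a Hessian in these coordinates, then
\begin{equation}\label{E:sym}
\p_t\theta(\av,\mu)=\p_\mu\theta(\av,\av),\qquad\p_t\theta(\lambda,\mu)=\p_\lambda\theta(\av,\mu).
\end{equation}
So $\theta$ is holomorphic at $t=0$ as soon as $\theta(\av,\av)$ is. For single-valued $\theta$ the same holds with ``meromorphic''.

\begin{Prop}\label{P:mirror}
There is an admissible family \eqref{E:cubic} with convergent coefficients whose function $t$ is the one above and whose Tate parameter is $\q=q(\av,\av)$. If $k\geq0$ is the integer attached to its normal form, then
\begin{equation}\label{E:tau0}
2\pi i\,\tau_0=\frac{k-4}2\,(\alpha\otimes\alpha)\log t+(\text{holomorphic}).
\end{equation}
\end{Prop}

\begin{proof}
By Proposition \ref{P:dec}, $V=(X^s)^\perp/X^s$ is a unimodular local system of rank two on $D\setminus\Sigma$. The map $\gamma\mapsto\omega_\gamma(\p_z)$ embeds it in $\CC$. The image is the lattice generated by the continuations of $\p_zt$ and $\tau(\av,\av)\p_zt$. Its area is $\|\p_z\|^2$, which is bounded below by (A2).

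Consider a sector at a point $z_0\in\Sigma$. By the Schwarz lemma, the period matrices of $\Gamma$ and of $V$ stay there within distance $O(\log\log|z-z_0|^{-1})$ of fixed points of the Siegel spaces. Hence the following are bounded by powers of $\log|z-z_0|^{-1}$: the lengths of the $\omega_\gamma$, the Weierstrass invariants $g_2,g_3$ of our lattice, and its quasi-periods. For the last two we use the lower bound on the area.

Thus $g_2,g_3$ are holomorphic on $D$, and by $(*)$ on the polydisc. At $Q=0$ they are the invariants of the degenerate lattice $\ZZ\cdot\frac12z^{-1/2}$. Therefore $4\pi i$ times our lattice is the period lattice of $dx/y$ on a cubic \eqref{E:cubic}. This cubic has the required $t$ and $\q$. Since $q_0$ has no zeros off $z=0$, the function $R_0$ is $v^k$ times a unit. Formula \eqref{E:tau0} follows from \eqref{E:lead} and \eqref{E:sym}.

It remains to check \eqref{E:adm}. Write $\Gamma\otimes\QQ=\Gamma^+\oplus\Gamma^-$, where $\Gamma^\pm$ is the generalized eigenspace of $M$ for $\pm1$. These spaces are orthogonal, of dimensions $2r-2$ and $2$. By \eqref{E:tau0} the image of $M^2-1$ lies in $\QQ\alpha\subset\Gamma^-$, so $M=1$ on $\Gamma^+$. By Proposition \ref{P:dec} the monodromy of $D\setminus\Sigma$ fixes $\Gamma^+$. Hence it preserves $\Gamma^-\simeq V\otimes\QQ$.

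Let $m\in\Gamma^-$ lift $\av$. The form $\omega_m$ is closed, and $Mm\in-m+\QQ\alpha$. It follows that
\begin{equation}\label{E:om}
\omega_m=\tau_m\,dt+\frac1{2\pi i}\sum_j\sigma_j\,db_j,\qquad\tau_m=\tau(\av,\av)+\mathrm{const}.
\end{equation}
Let $\gamma\in\Gamma^+$ lift the vector $\p a/\p b_j|_t$. By \eqref{E:riem} we have $\pi i\,\omega_\gamma(\p_z)=\psi_j$. So $\psi_j$ is holomorphic on $D$ by Proposition \ref{P:dec}.

For $\gamma\in\Gamma^-$ let $2\pi i\,\varpi_\gamma$ and $2\pi i\,\eta_\gamma$ be the periods of $dx/y$ and $x\,dx/y$. Legendre's relation reads $\varpi_{\alpha/2}\eta_m-\varpi_m\eta_{\alpha/2}=4/(2\pi i)$. Hence there are single-valued functions $\phi,\psi$ on $D\setminus\Sigma$ with
$$\omega_\gamma(\p_{b_j}|_z)=\phi\,\varpi_\gamma+\psi\,\eta_\gamma\qquad(\gamma\in\Gamma^-).$$
Taking $\gamma=\alpha/2$ and $\gamma=m$, we find $\psi=\psi_j$ and $\phi=\phi_j$. Now $\eta_\gamma+z\varpi_\gamma/3$ is a constant multiple of the Weierstrass quasi-period. By Legendre's relation and the bounds above, $\phi-z\psi/3$ is at most $\|\p_{b_j}\|$ times a power of the logarithm. By Lemma \ref{L:class}(3) it is square integrable, so it is holomorphic on $D$. We conclude by $(*)$.
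\end{proof}

\begin{Lem}\label{L:sign}
If $k=0$, then for all $\lambda\in Y$
$$q_0(\av,\lambda)=\Big(\frac{\kappa_0}{8t^4}\Big)^{\alpha(\lambda)}(1+O(t)).$$
In particular $q_0$ determines $\kappa_0$, unless $\alpha\in2X$.
\end{Lem}

\begin{proof}
The function $Q^{-n}\cD$ has two zeros $z_1,z_2$ in $D$. They are distinct for general $(b,Q)$, because the substitution $v=Q^{n/4}v'$ gives $\cD=Q^{3n/2}(4\kappa_0^2v'^2-32\kappa_0^3+\cdots)$. So the monodromy of $V$ is generated by two Picard--Lefschetz transformations $T_1,T_2$, with primitive vanishing cycles $\delta_1,\delta_2$.

Their product has trace $-2$, so $\langle\delta_1,\delta_2\rangle=\pm2$. Hence $\delta_1\equiv\delta_2\bmod2V$, and the primitive eigenvector of the product is $x_0=(\delta_1\pm\delta_2)/2$. This vector generates $X/X^s$, and $\langle x_0,\delta_1\rangle=\pm1$. Lift $x_0$ to $X$ and apply $\pm(T_1-1)$. We obtain an \emph{integral} class $m\in\Gamma\cap\Gamma^-$ which lifts $\av$ and $\pm\delta_1$. At $Q=0$ we have $\sigma_j=O(t)$. So \eqref{E:riem} and \eqref{E:om} give
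$$q(\av,\lambda)=(e^{\pi i\tau_m})^{\alpha(\lambda)}\big(1+O(t)+O(Q)\big).$$

The square root $\q^{1/2}=e^{\pi i\tau_m}$ represents the point $\delta_1/2$ of the curve $\CC^*/\q^\ZZ$. This point is invariant under $T_1$ and $T_2$. By $(*)$ the corresponding root of the cubic lies in $\cR$. On the other hand, Tate's expansion of the Weierstrass function shows that in the normal form this root is $-\kappa/v+8v\,\q^{1/2}+O(Q^{n/2+1})$. Hence the leading coefficient of $8v^2\q^{1/2}$ equals $\kappa_0$ at $v=0$.
\end{proof}

\begin{Def}\label{D:mass}
The \emph{masses} of a geometry with semisimple group are the following data, computed in the coordinates $a$ of Theorem \ref{T:struct}:
\begin{enumerate}
\item for a matter hyperplane which is not a mirror, the polynomial $P$ of Proposition \ref{P:matter};
\item for a mirror with $k>0$, the series $\kappa$ and the first $k-1$ Taylor coefficients of $\rho$ in $v$, evaluated at one chosen general point $b^0$ of the mirror;
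\item for a mirror with $k=0$ and $\alpha\in2X$, the choice of the square root $\kappa_0$.
\end{enumerate}
The condition $\alpha\in2X$ holds only for the long roots of a direct factor $Sp(2n)$, $n\geq 1$.
\end{Def}

\section{The periodic Toda lattice}\label{S:toda}

In this section we prove Theorem \ref{T:toda}(1). The algebraic geometry of Toda lattices has been studied at length (cf.\ \cite{AvM,RS}, and \cite{JY} for a proper model in the untwisted case). We need the exact period lattice in all types, so we give a direct argument.

\subsection{The setup}
Let $G$ be simple and simply connected, so that $Y$ is the coroot lattice. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, and let $-\alpha_0$ be the highest root. The phase space consists of the pairs $(p,x)\in\h\times(\h^*/2\pi iX)$. Put
$$y_0=Qe^{\langle x,\av_0\rangle},\qquad y_i=e^{\langle x,\av_i\rangle}\ \ (i>0),\qquad u_1=\tfrac12(p,p)+\sum_{i=0}^ry_i .$$
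We use three standard facts.
\begin{enumerate}
\item[(T1)] There are Poisson commuting polynomials $u_1,\dots,u_r$ in $p$ and $y$ which at $y=0$ are basic invariants of $W$. They are homogeneous for $\deg p=1$, $\deg y_i=2$ \cite{AvM,RS}.
\item[(T2)] The joint solution of their equations of motion, with any initial condition, is meromorphic on $\CC^r$. Indeed, it is given by a Birkhoff factorization \cite{RS}, whose factors depend meromorphically on parameters \cite[Ch.~8]{PS}.
\item[(T3)] For $Q=0$ the map $u=(u_1,\dots,u_r)$ is a surjective submersion \cite{Ko}.
\end{enumerate}
Since $Q$ is a monomial of degree $h^\vee$ in the $y_i$, we have $\deg Q=2h^\vee$. Every fiber $\cF=\cF_{u,Q}$ is finite of degree $|W|$ over the $x$-torus.

\subsection{Computation of the periods}
Let $u$ be near a fixed regular point of $\h/W$. In this subsection $a\in\h$ denotes a local lift of $u$. Let $Q$ be small and $(u,Q)$ general, so that $\cF$ is smooth. Let $\vartheta$ be the closed $\h^*$-valued one-form on $\cF$ which is dual to the Hamiltonian fields of the components of $a$. Put $I=\int\vartheta$.

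For a small fixed $\eps$, over the region $\{|y_i|<\eps\text{ for all }i\}$ the fiber consists of sheets $p=p_w(y)$, $w\in W$. Here $p_w$ is holomorphic and $p_w(0)=wa$. The form $\langle p_w,dx\rangle$ is closed. Integrating it monomial by monomial, we write it as $d(\langle A_w,x\rangle+S_w(y))$, where $A_w=wa+O(Q)$ is independent of $x$, $S_w$ is holomorphic, and $S_w(0)=0$. The form $\vartheta$ is its derivative with respect to $a$. So on the sheet $w$, as all $y_i\to0$,
\begin{equation}\label{E:I}
I=w^{-1}x+\mathrm{const}+o(1).
\end{equation}
In particular $\vartheta$ has periods $2\pi ie+O(Q)$ for $e\in X$.

To pass between sheets we use the flow of $u_1$. Suppose first that only $y_i$ is non-zero. The solution with incoming momentum $p$ is, in a suitably rescaled time $\varsigma$,
$$y_i=c_{\alpha_i}(p)\,\frac{e^\varsigma}{(1+e^\varsigma)^2},\qquad\text{where }c_\alpha(p)=\tfrac12(\av,\av)\,\alpha(p)^2 .$$
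The outgoing momentum is $s_ip$. Put $\hat s_i(x)=x-\alpha_i\log y_i(x)$. The two asymptotic free motions are related by
$$x_{\rm in}\equiv\hat s_i(x_{\rm out})+\alpha_i\log c_{\alpha_i}(p)\pmod{2\pi iX}.$$
A finite piece of this trajectory leads from the sheet $w$ to the sheet $s_iw$. By continuity the same is true when the other $y_j$ tend to zero with $Q$. The jump of the constant in \eqref{E:I} is then given by the same formula, up to $o(1)$. Every component of $\cF$ contains a sheet, so $\cF$ is connected.

The $\hat s_i$ generate the affine Weyl group $W\ltimes Y$, in which $\lambda\in Y$ acts as translation by $(\lambda,\cdot)\log Q$. Take a reduced word $s_{i_1}\cdots s_{i_m}$ for this translation, and make the passages $i_1,\dots,i_m$ in turn. This gives a closed path. Among the roots $s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$, each $\alpha$ with $\alpha(\lambda)<0$ occurs $-\alpha(\lambda)$ times, and no other root occurs. So the period of $\vartheta$ along this path is, modulo $2\pi iX$,
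\begin{equation}\label{E:Bper}
(\lambda,\cdot)\log Q-\sum_{\alpha>0}\alpha(\lambda)\,\alpha\,\log c_\alpha(a)+o(1).
\end{equation}
Let $\Lambda'\subset\h^*$ be the lattice of rank $2r$ generated by the two kinds of periods, for $e$ and $\lambda$ running over bases.

\subsection{The fibers}
Let $\Lambda\supset\Lambda'$ be the group of all periods of $\vartheta$. By (T2) the local inverse of $I$ extends to a meromorphic map $J:\h^*\dashrightarrow\cF$. By analytic continuation $J\circ I=\mathrm{id}$ for every branch of $I$. So $J$ is $\Lambda$-periodic. It is injective on some open set, so $\Lambda$ is discrete. Also $I:\cF\to\h^*/\Lambda$ is injective.

The volume of the $|W|$ sheets, measured by $\vartheta$, is asymptotic to the covolume of $\Lambda'$. This is because $|W|$ alcoves have the volume of a fundamental domain of $Y$. Hence $\Lambda=\Lambda'$ for small $Q$. The torus $\h^*/\Lambda$ carries $r$ independent meromorphic functions, so it is an abelian variety, and $J$ makes it birational to $\cF$.

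Choose a smooth projective compactification of the family of fibers over a Zariski open set of $(u,Q)$. We have just described its fibers over a Zariski dense set. After shrinking the base, the forms $\vartheta_j$ dual to the Hamiltonian fields of the $u_j$ are therefore a basis of the holomorphic one-forms on every fiber. Let $\Gamma$ be the first homology modulo torsion, and put
$$\omega_\gamma=\frac1{2\pi i}\sum_j\Big(\oint_\gamma\vartheta_j\Big)du_j=\frac1{2\pi i}\,d\oint_\gamma\langle p,dx\rangle .$$
We take $\Delta$ algebraic, and large enough for $\Delta_0$ to contain the discriminant of $\h/W$.

\subsection{Verification of the axioms}
We have found an exact sequence $0\to X\to\Gamma\to Y\to0$. The forms $\omega_e=d\,e(A_1)$ are holomorphic at $Q=0$. By \eqref{E:Bper}, the functions $Q^{-(\lambda,\mu)}q(\lambda,\mu)$ are single-valued and extend to $Q=0$ with the values
\begin{equation}\label{E:todaq}
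q_0(\lambda,\mu)=\prod_{\alpha>0}c_\alpha(a)^{-\alpha(\lambda)\alpha(\mu)} .
\end{equation}

A relatively ample class polarizes $\Gamma$. The space $X\otimes\QQ$ is both the kernel and the image of the logarithm of the monodromy around $Q=0$, so it is Lagrangian. The induced pairing between $X$ and $Y$ is $W$-invariant. After rescaling the polarization it is therefore the standard pairing. By the Riemann relation \eqref{E:riem} and the symmetry of \eqref{E:todaq}, the rescaled polarization is integral on $\Gamma$, and hence unimodular. This proves (A1) and (A3), with $N=(\cdot,\cdot)$. Axiom (A4) and homogeneity are clear.

It remains to prove (A2). The image of the smooth locus of the map $(u,Q)$ is open and invariant under scaling, and it contains the origin by (T3). So every fiber has a smooth point. Work over the generic point of a component of $\Delta$. After an \'etale base change the smooth locus has a section. The Abel map then extends to a morphism from the smooth locus to the N\'eron model of the Albanese variety \cite{BLR}. Its differential along the section takes the Hamiltonian fields to regular sections of the Lie algebra of this model.

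These sections stay regular after passing to semi-abelian reduction. There they have bounded length, since $\im\tau$ stays bounded below. So $\|du_i\|$ is bounded near the general points of $\Delta$. Being plurisubharmonic, it is then locally bounded everywhere on $\{Q\ne0\}$. This proves Theorem \ref{T:toda}(1).

\section{Proof of the structure and uniqueness theorems}\label{S:proof}

\subsection{Proof of Theorem \ref{T:struct}}
Since $B$ is simply connected, $W$ is generated by the local monodromies. These are trivial or reflections by Lemma \ref{L:class}(2). By the same lemma and Hartogs' theorem, $a^0$ defines a holomorphic map $B\to\h/W$.

Conversely, consider the tensor of $m$-th derivatives of $u_i$ with respect to $a^0$. Its norm is a single-valued plurisubharmonic function on $B\setminus\Delta_0$. By Lemma \ref{L:class}(2) it is bounded near the smooth points of $\Delta_0$, and hence near the origin. It is homogeneous of degree $d_i-m$, so it vanishes for $m>d_i$. Thus $u_i$ is a polynomial in $a^0$, which is $W$-invariant by analytic continuation. This gives the inverse map and proves (1).

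Pull the forms $\omega_e$ back to the complement in $\h$ of the preimage of $\Delta_0$. By Section \ref{S:high} they have no periods around the components of this preimage. So they have primitives, and we obtain $a$ by averaging over $W$. It is unique up to a series with values in $\h^W$. At a mirror, equivariance gives $t=\alpha(a)/2$. The remaining claims of (2) hold at the general points of all divisors, by Propositions \ref{P:matter} and \ref{P:mirror} and by \eqref{E:sym}. They extend over codimension two. On a mirror the matter term is $\frac k2\,\alpha\otimes\alpha$.

In the homogeneous case $q_0(\lambda,\mu)$ has degree $-\beta N(\lambda,\mu)$. So all the $H$ pass through the origin, and they are finite in number. The ratio of $q_0$ to the product in (3) is entire, homogeneous and nowhere zero, hence constant. Comparing degrees gives the last formula. \qed

\smallskip
If the geometry is homogeneous and $G$ is semisimple, the uniqueness of $a$ shows that $a$ has degree $1$. Hence $\tau_d$ has degree $-d\beta$.

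\subsection{Proof of Theorem \ref{T:main}}
(1) Assume that $\tau_j=\tau'_j$ for $1\le j<d$. At a general point of a divisor which is not a mirror, $\tau'_d-\tau_d$ is holomorphic by Proposition \ref{P:matter}. At a mirror the two normal forms have the same $n$ and $R_0$, by \eqref{E:lead}. They satisfy (a) or (b) of Proposition \ref{P:comp}, by Lemma \ref{L:sign} and Definition \ref{D:mass}. So $(\tau_d'-\tau_d)(\av,\av)$ is holomorphic there, and by \eqref{E:sym} so is $\tau'_d-\tau_d$. A meromorphic function without polar divisor is entire.

(2) The difference in (1) has negative degree, so it is zero. Hence $q=q'$. By Proposition \ref{P:comp} the normal forms at every mirror then coincide.

Define a map $u'=u+\sum_{d\geq1}u^{(d)}(u)Q^d$ by the equation $a'=a$. Near a mirror it is given by $v'=v$ and $b'=b$. Near any other divisor $a$ and $a'$ are coordinates. So the $u^{(d)}$ are entire. Their components have degrees $d_i-d\beta$. Hence the map is polynomial in $u$, with coefficients holomorphic in $Q$, and the same holds for its inverse. It identifies the two geometries on an open set. By analytic continuation it identifies them outside a hypersurface. This argument also works for $\beta=0$ once we know that $q=q'$.

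(3) By homogeneity each polynomial $P$ is a power of $w(a)$, and the normal forms with $k>0$ satisfy condition (c) of Proposition \ref{P:comp}. If $k=0$ and $\alpha\in2X$, then $G=Sp(2r)$ and $N=n\cdot\mathrm{Id}$ on $Y=\ZZ^r$. The substitution $Q\mapsto e^{2\pi i/n}Q$ then preserves the one-loop term and changes the sign of $\kappa_0$. So we may assume that (a) holds whenever $k=0$.

As in (1), the first non-zero difference $\tau_d'-\tau_d$ is entire. It has degree $0$, so it is a constant $W$-invariant form $cN$. We remove it by the substitution $Q\mapsto Q\exp(2\pi icQ^d)$ in the first geometry. By induction we get a formal change of $Q$ after which $q=q'$. For fixed general $a$ and $\lambda\ne0$, the function $q(\lambda,\lambda)^{1/N(\lambda,\lambda)}$ is a local coordinate on $\DD$, and so is its analog for $q'$. Therefore the change of $Q$ converges. We conclude as in (2). \qed

\subsection{Proof of Theorem \ref{T:toda}(2)}
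We have $\sum_{\alpha\in\Phi}\alpha\otimes\alpha=2h^\vee(\cdot,\cdot)$. So Theorem \ref{T:struct}(3) gives the inequality and the criterion for equality. Assume that equality holds. Then $k=0$ at all mirrors. For a long root, $2l=N(\av,\av)$ is the integer $n$ of the normal form, which is even. So $l\in\ZZ$.

Compare the geometry with the pull-back of the Toda geometry under $Q\mapsto cQ^l$. On the coroot lattice the ratio of the two functions $q_0$ is a constant symmetric bicharacter $\chi$. Let $\epsilon_\alpha$ be the ratio of the two functions $\kappa_0$ on the mirror of $\alpha$. Lemma \ref{L:sign} gives
$$\chi(\av,\lambda)=\epsilon_\alpha^{\alpha(\lambda)}.$$
In particular $\epsilon_\alpha$ is constant. It depends only on the $W$-orbit of $\alpha$.

Choose $c$ so that $\epsilon_\alpha=1$ for the long roots. If there are short roots, take a long $\alpha$ and a short $\alpha'$ with $\alpha'(\av)=-1$. The symmetry of $\chi$ gives $\epsilon_{\alpha'}=1$. Thus $\chi=1$, and condition (a) of Proposition \ref{P:comp} holds at every mirror. The proof of Theorem \ref{T:main}(1),(2) now shows that all the $\tau_d$ agree. If $G$ is simply connected, then $Y$ is the coroot lattice, and the same proof gives an isomorphism. \qed

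\subsection{End of the proof}
It remains to prove Corollary \ref{C:inst}. By Theorem \ref{T:toda} we may take the Toda geometry. Let
$$F=\frac{\log Q}{4\pi i}(a,a)+F_0(a)+\sum_{d\ge1}F_d(a)Q^d$$
be the function of degree $2$ in $(a,Q)$ whose Hessian is $\tau$.

The main theorem of \cite{BE} identifies $(\eps_1\eps_2\ln\mathcal Z_G)|_{\eps_1=\eps_2=0}$ with a series $\cF^{inst}$ without free term. Up to normalization, this series is defined by $Q\p_Q\cF^{inst}=u_1-\frac12(a,a)$, where the Toda Hamiltonian $u_1$ is expressed through the periods $a$. So we need only the relation
\begin{equation}\label{E:matone}
2\pi i\,Q\p_QF=u_1 ,
\end{equation}
which was found by Matone \cite{Ma} for $SU(2)$.

Let $Z_\gamma$ be the primitive of $\omega_\gamma$ which has degree $1$ and is a series in $Q$ and $\log Q$. It is unique, so it is linear in $\gamma$ and compatible with $M$. We have $Z_{e_i}=a_i$ and $Z_{m_i}=\p F/\p a_i$. Euler's identity gives
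$$\beta\,d(Q\p_QF)=\sum_i(Z_{m_i}\omega_{e_i}-Z_{e_i}\omega_{m_i}).$$
Restrict this form to a disc $D$ at a mirror, and split it according to $\Gamma^+\oplus\Gamma^-$. The first part is holomorphic by Proposition \ref{P:dec}.

For the second part we use the notation of Lemma \ref{L:sign}. The primitives normalized by $Z_{\delta_1}(z_1)=Z_{\delta_2}(z_2)=0$ transform linearly under $T_1$ and $T_2$. They differ from ours by an $M$-invariant linear form on $\Gamma^-$, which must be zero. So the second part is single-valued. Its singularities are at most logarithmic, and hence it is holomorphic.

Now express $Q\p_QF$ as a series in $Q$ whose coefficients are functions of $u$. By $(*)$ and Hartogs' theorem these coefficients are entire. The coefficient of $Q^d$ has degree $2-2h^\vee d$, so it vanishes for $d>0$. The free term is $u_1/2\pi i$. This proves \eqref{E:matone} and the corollary. \qed

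\end{document}
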